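\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\tB}{\widetilde B}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\fr}{\mathrm f}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GKdim}

\title[Dualizing complexes of quantum cluster algebras]{Gorenstein degenerations and dualizing complexes of quantum cluster algebras}
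\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every upper quantum cluster algebra with a reddening sequence is Auslander--Gorenstein and Cohen--Macaulay, over any field and for any nonzero quantum parameter. No smoothness or local acyclicity is assumed, and any set of optimizable frozen variables may be left uninverted. We also determine the rigid dualizing complex: it is a shift of the ideal generated by the product of the uninverted frozen variables. Both results are deduced from a Rees algebra that degenerates to a Gorenstein quantum toric algebra in every seed. Finally, we obtain the Auslander--Gorenstein and Cohen--Macaulay properties for the quotients by frozen variables, and for the corresponding quantum cluster Poisson algebras and their central fibres.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
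The Auslander--Gorenstein and Cohen--Macaulay properties underlie the duality and dimension theory of modules over noncommutative algebras, and they are among the basic properties expected of a quantized coordinate ring \cite{BG}. They were established by Levasseur and Stafford \cite{LS} for quantum $SL_n$, and by Goodearl and Zhang \cite{GZ} for quantum semisimple groups at generic parameters. Lenagan and Rigal \cite{LR} proved that quantum Grassmannians are AS-Gorenstein. Rigal and Zadunaisky \cite{RZ2} proved that quantum flag and Schubert varieties are AS-Cohen--Macaulay. These arguments rely on Ore extensions, Hopf structures, straightening laws or string bases.

Quantum cluster algebras \cite{BZ} provide a common framework for many such rings \cite{GY,OQY}, and for many others which have no known presentation. This raises the problem of whether the homological properties follow from the cluster structure alone. Some hypothesis is needed, because upper cluster algebras need not be finitely generated \cite{Sp}. In the commutative case, there are positive answers for locally acyclic cluster algebras \cite{Mu,BMRS} and for cluster varieties with enough global monomials \cite[\S 8]{GHKK}. At roots of unity, Huang, L\^e and Yakimov \cite{HLY} studied upper quantum cluster algebras as maximal orders. To our knowledge, the Auslander--Gorenstein property and the dualizing complex have not been obtained in comparable generality in the quantum case. This paper solves the problem for all seeds with a reddening sequence.

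\subsection{Homological results}
Let $\kk$ be a field and $q^{1/2}\in\kk^\times$. Consider a quantum seed with $m$ vertices, counting the frozen ones. For a set $\Sigma$ of frozen vertices, let $\U^\Sigma$ be the upper quantum cluster algebra over $\kk$ in which all frozen variables are inverted except those indexed by $\Sigma$. Let $x^\rho$ be the normalized product of the variables $x_j$, $j\in\Sigma$. Precise definitions are given in Section \ref{s:back}.

\begin{thmintro}[= Theorem \ref{t:main}]\label{tA}
Assume that the seed has a reddening sequence and that each vertex of $\Sigma$ can be optimized. Then:
\begin{enumerate}
\item $\U^\Sigma$ is a noetherian, Auslander--Gorenstein and Cohen--Macaulay domain of Gelfand--Kirillov dimension $m$.
\item The rigid dualizing complex of $\U^\Sigma$ is $(x^\rho\,\U^\Sigma)[m]$.
\end{enumerate}
\end{thmintro}

When all frozen variables are inverted, the second hypothesis is empty and the Nakayama automorphism is trivial. The theorem covers all skew-symmetrizable types, all characteristics and all roots of unity. It makes no assertion about global dimension.

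The proof has two ingredients. The first is a basis that is pointed in every seed. Such a basis was constructed over $\Z[q^{\pm1/2}]$ by Fei and Liu \cite{FL}, and it specializes to $\kk$ by a result of Oya, Qin and Yakimov \cite{OQY}. The second ingredient is the following degeneration.

\begin{thmintro}[= Theorem \ref{t:deg}]\label{tB}
Under the hypotheses of Theorem \ref{tA}, there is a connected graded algebra $R$ with a central regular element $z$ of degree one such that $R/(z-1)\cong\U^\Sigma$. For every seed, $R$ has a filtration whose associated graded algebra is the twisted semigroup algebra of a Gorenstein cone.
\end{thmintro}

The use of a canonical basis to produce toric degenerations goes back to Caldero \cite{Ca}. Its homological use for quantum algebras is due to Rigal and Zadunaisky \cite{RZ1,RZ2}. Our cone is modelled on the positive polytopes of Gross, Hacking, Keel and Kontsevich \cite[\S 8]{GHKK}. We cut it out by valuations, so positivity of structure constants is not needed. We choose it so that its interior lattice points are generated by $x^\rho z$. Comparing the degenerations in two opposite seeds then determines the Nakayama automorphism.

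\subsection{Boundary quotients and cluster Poisson algebras}
The same construction applies to two related families of algebras.

\begin{thmintro}[= Theorems \ref{t:strata} and \ref{t:X}]
Under the hypotheses of Theorem \ref{tA}, the following algebras are Auslander--Gorenstein and Cohen--Macaulay:
\begin{enumerate}
\item the quotients $\U^\Sigma/(x_j:j\in J)$ for $J\subseteq\Sigma$;
\item the quantum cluster Poisson algebra of the seed, and all of its quotients obtained by assigning nonzero scalar values to the Casimir monomials.
\end{enumerate}
\end{thmintro}

\subsection{Convention}
We write $v=q^{1/2}$, $\N=\{0,1,2,\dots\}$ and $[a]_+=\max(a,0)$. The standard basis vectors are denoted by $e_i$. Noetherian means left and right noetherian. A linear form is \emph{integral} if it takes integer values on the lattice under consideration.

\section{Background on cluster algebras and dualizing complexes}\label{s:back}

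\subsection{Upper quantum cluster algebras}
Fix a finite set $I=I_\uf\sqcup I_\fr$ with $|I|=m$ and $|I_\uf|=n$. A quantum seed $t$ has an integer $I\times I_\uf$ matrix $\tB_t=(b_{ik}(t))$ and an integral skew form $\Lambda_t$ on $\Z^I$. They satisfy $\tB_t^T\Lambda_t=(D\ \ 0)$ for a diagonal matrix $D$ with positive diagonal entries, so $\tB_t$ has rank $n$. The quantum torus $\T_t$ has a $\kk$-basis $\{x_t^a\}_{a\in\Z^I}$ with
\[
x_t^ax_t^b=v^{\Lambda_t(a,b)}x_t^{a+b}.
\]
Throughout, $t$ ranges over the seeds obtained by mutation from an initial seed $s$, and $x_i=x_s^{e_i}$. Mutation identifies the skew fields of fractions of the tori, and the \emph{upper quantum cluster algebra} is $\U=\bigcap_t\T_t$. See \cite{BZ}, and \cite[\S 3]{OQY} for arbitrary ground rings.

For $j\in I_\fr$ and $0\ne f\in\U$, let $\ord_j f$ be the least exponent of $x_j$ in the expansion of $f$ in $\T_t$. It does not depend on $t$ \cite[\S 3.2]{OQY}. Put $\ord_j0=\infty$. For $\Sigma\subseteq I_\fr$, set
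\[
\U^\Sigma=\{f\in\U:\ord_jf\ge0\text{ for all }j\in\Sigma\},\qquad \rho=\sum_{j\in\Sigma}e_j.
\]
Conjugation by a frozen variable preserves each $\T_t$ and each $\ord_j$. Hence the frozen variables and $x^\rho=x_s^\rho$ are normal in $\U^\Sigma$.

A frozen vertex $j$ \emph{can be optimized} if some seed $t_j$ has $b_{jk}(t_j)\ge0$ for all $k\in I_\uf$. A \emph{reddening sequence} is a sequence of mutations after which all $c$-vectors are nonpositive. Its existence is equivalent to injective-reachability, and it provides a seed $s[-1]$ opposite to $s$ \cite[\S 2.3]{Qin}. We write $s^-=s[-1]$.

From now on, \emph{$s$ has a reddening sequence and each vertex of $\Sigma$ can be optimized}.

\subsection{Tropical points and pointed bases}
Put $K_t=\tB_t\R_{\ge0}^{I_\uf}$. The \emph{dominance order} of $t$ is given by $a'\preceq_ta$ if $a'\in a+\tB_t\N^{I_\uf}$. An element of $\T_t$ is \emph{pointed at $a$} if it equals $x_t^a$ plus a linear combination of monomials $x_t^{a'}$ with $a'\prec_ta$.

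The tropical mutation from $t$ to $\mu_kt$ sends $a\in\R^I$ to $a'$, where
\[
a'_k=-a_k,\qquad a'_i=a_i+[b_{ik}(t)]_+[a_k]_+-[-b_{ik}(t)]_+[-a_k]_+\quad(i\ne k).
\]
Gluing copies of $\R^I$, one for each seed, along these maps gives a space $M_\R$ with a set $M$ of integral points. We denote the coordinate vector of $h\in M_\R$ in the seed $t$ by $h_t$. The maps $h_t\mapsto h_{t'}$ are homeomorphisms which are linear and integral on the cones of a complete rational fan. They commute with translation by any $a\in\R^{I_\fr}$, so $h+a$ is well defined for such $a$.

\begin{theorem}[{\cite[Theorem 1.1]{FL}, \cite[\S 3.3]{OQY}}]\label{t:basis}
The algebra $\U$ has a $\kk$-basis $\{L_h\}_{h\in M}$ such that $L_h$ is pointed at $h_t$ in $\T_t$ for every $t$. For $a\in\Z^{I_\fr}$, the element $x_s^aL_h$ is a nonzero scalar multiple of $L_{h+a}$.
\end{theorem}

Fei and Liu construct this basis over $\Z[v^{\pm1}]$. They show that the coefficient of $x_s^{h_s+\tB_sr}$ in $L_h$ depends only on $r$ and the unfrozen part of $h_s$, which gives the last assertion. By \cite[\S 3.3]{OQY}, any such pointed basis over $\Z[v^{\pm1}]$ specializes to a pointed basis over $\kk$.

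We also need Qin's correspondence between degrees and codegrees \cite[\S 3.3]{Qin}, in the form given in \cite[Lemma 1.2]{FL}. Over $\Z[v^{\pm1}]$, there is a linear automorphism $\psi$ of $\Z^I$ with $\psi(K_s)=-K_{s^-}$ and the following property. If $f\ne0$ lies in $\T_s\cap\T_{s^-}$, then $\psi$ sends the minimal exponents of $f$ in $s$ to the maximal exponents of $f$ in $s^-$. Moreover, $L_h=x_s^{h_s}$ whenever $h_s\in\N^I$. In particular, $L_0=1$.

\begin{lemma}\label{l:rigid}
Let $g,h\in M$ with $h_s\in\N^I$. If $g_t\in h_t+K_t$ for both $t=s$ and $t=s^-$, then $g=h$.
\end{lemma}

\begin{proof}
The statement does not involve $\kk$, so we work over $\Z[v^{\pm1}]$. The correspondence applied to the monomial $L_h$ gives $h_{s^-}=\psi(h_s)$. Let $\eta$ be a minimal exponent of $L_g$ in $s$. Then $\psi(\eta)=g_{s^-}$, and hence $\eta\in h_s-K_s$. We also have $\eta\in g_s+K_s$. Thus $g_s-h_s\in K_s\cap(-K_s)$, and this intersection is zero because $\tB_s$ is injective.
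\end{proof}

\subsection{Homological conditions}
Let $E$ be a noetherian $\kk$-algebra. The \emph{grade} of a finitely generated left or right module $V$ is
\[
j(V)=\inf\{i:\Ext^i_E(V,E)\ne0\}.
\]
The algebra is \emph{Auslander--Gorenstein} if it has finite injective dimension on both sides and, for all $V$ and $i$, every submodule of $\Ext^i_E(V,E)$ has grade at least $i$. It is \emph{Cohen--Macaulay} if $j(V)+\GK V=\GK E<\infty$ for all $V\neq0$.

A connected graded noetherian algebra is \emph{AS-Gorenstein of dimension $e$} if, on both sides, it has injective dimension $e$ and $\Ext^i_E(\kk,E)$ is one-dimensional for $i=e$ and zero otherwise. We write $\m$ for its augmentation ideal, $\Gamma_\m$ for the $\m$-torsion functor and $(-)^*$ for the graded dual.

For rigid and balanced dualizing complexes we refer to \cite{VdB,YZ}. For an automorphism $\nu$ of $E$, let $E^\nu$ be the bimodule $E$ with right action twisted by $\nu$. If $p$ is a regular normal element, then $pE\cong E^\nu$ with $\nu(f)=pfp^{-1}$. We will use the following standard results.

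\begin{theorem}\label{t:std}
\hfill
\begin{enumerate}
\item[(i)] \textup{\cite[\S\S 6, 8]{VdB}} A rigid dualizing complex is unique up to isomorphism. A balanced dualizing complex of a connected graded noetherian algebra $E$ is rigid and is isomorphic to $\mathrm R\Gamma_\m(E)^*$. If $E$ is AS-Gorenstein of dimension $e$, this complex exists and equals $E^\nu[e]$ up to a shift of the grading, for a graded automorphism $\nu$, called the Nakayama automorphism.
\item[(ii)] \textup{\cite{Zh}, \cite[\S 5]{YZ}} A connected graded algebra generated by finitely many homogeneous normal elements is noetherian and has a balanced dualizing complex. If it has finite injective dimension, it is AS-Gorenstein, Auslander--Gorenstein and Cohen--Macaulay.
\item[(iii)] \textup{\cite[\S 6]{Le}} A connected graded Auslander--Gorenstein algebra is AS-Gorenstein.
\item[(iv)] \textup{\cite{Le,ASZ}} Let $E$ be Auslander--Gorenstein and Cohen--Macaulay, and let $p$ be a regular normal nonunit. Then $E/pE$ has both properties, and $\GK E/pE=\GK E-1$.
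\item[(v)] \textup{\cite{Bj,SZ}, \cite[\S 8]{VdB}, \cite[\S 6]{YZ}, \cite[\S 1]{RRZ}} Let $E$ have an exhaustive algebra filtration $\kk=F_0\subseteq F_1\subseteq\cdots$ by finite-dimensional subspaces. Suppose that $\gr E$ is noetherian and AS-Gorenstein of dimension $e$. Then $E$ is noetherian, and its Rees algebra is noetherian and AS-Gorenstein of dimension $e+1$. The Nakayama automorphism of the Rees algebra fixes the homogenizing variable and induces a filtered automorphism $\nu$ of $E$. The automorphism $\gr\nu$ is the Nakayama automorphism of $\gr E$, and $E^\nu[e]$ is the rigid dualizing complex of $E$. If $\gr E$ is also Auslander--Gorenstein and Cohen--Macaulay, then so is $E$, and $\GK E=\GK\gr E$.
\end{enumerate}
\end{theorem}

\section{Gorenstein toric degenerations}

\subsection{Main result}
Let $N$ be a lattice and $\kappa\in N$. By a \emph{Gorenstein cone with generator $\kappa$} we mean a cone
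\[
C=\{a\in N_\R:\ell_1(a)\ge0,\dots,\ell_r(a)\ge0\}
\]
that contains no line, where the $\ell_i$ are integral linear forms with $\ell_i(\kappa)=1$. Such a cone has full dimension. A lattice point is interior exactly when every $\ell_i$ is at least $1$ on it, so
\begin{equation}\label{e:int}
\operatorname{int}(C)\cap N=\kappa+(C\cap N).
\end{equation}
Given an integral skew form $\Lambda$ on $N$, let $A(C)$ be the span of the monomials $x^a$, $a\in C\cap N$, in the associated quantum torus.

An integral linear form $w$ on $\Z^I$ is \emph{$t$-dominant} if $w(\tB_te_k)\le0$ for all $k\in I_\uf$. It is \emph{strictly $t$-dominant} if all these inequalities are strict. Since $\tB_t$ is injective, strictly dominant forms exist. For $a\in\R^I$ we have, by duality of rational cones,
\begin{equation}\label{e:farkas}
a\in K_t\iff w(a)\le0\text{ for all strictly $t$-dominant }w.
\end{equation}

\begin{theorem}\label{t:deg}
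There is a subset $S\subset M\times\N$ with the following properties.
\begin{enumerate}
\item[(i)] The space $R=\bigoplus_{(h,d)\in S}\kk L_hz^d$ is a connected graded subalgebra of $\U[z]$ containing $z$. It is the Rees algebra of an exhaustive filtration of $\U^\Sigma$ by finite-dimensional subspaces.
\item[(ii)] For every seed $t$, the set $\{(h_t,d):(h,d)\in S\}$ consists of the lattice points of a Gorenstein cone $C_t\subset\R^I\times\R$ with generator $\kappa=(\rho,1)$.
\item[(iii)] Let $w$ be strictly $t$-dominant, and let $c$ be a sufficiently large integer. Then the spaces
\[
F^{t,w}_pR=\operatorname{span}\{L_hz^d:(h,d)\in S,\ w(h_t)+cd\le p\},\qquad p\in\N,
\]
are finite-dimensional and form an exhaustive algebra filtration with $F^{t,w}_0R=\kk$. Its associated graded algebra is $A(C_t)\subset\T_t[z^{\pm1}]$, and the symbol of $L_hz^d$ is $x_t^{h_t}z^d$.
\end{enumerate}
\end{theorem}

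We first study the functions that will cut out $S$.

\subsection{Weights and admissible functions}
A \emph{weight} is a function $\lambda\colon M_\R\to\R$ of the form $\lambda(h)=w(h_t)$, where $t$ is a seed and $w$ is $t$-dominant.

\begin{lemma}\label{l:adapt}
Let $\lambda(h)=w(h_t)$ be a weight and let $f=\sum_hc_hL_h\ne0$. The maximum of $w$ on the exponents of $f$ in $\T_t$ equals $\max\{\lambda(h):c_h\ne0\}$.
\end{lemma}

\begin{proof}
Denote the second maximum by $b$. The exponents of $L_h$ lie in $h_t+K_t$, where $w\le\lambda(h)$. So the first maximum is at most $b$.

Among the $h$ with $c_h\ne0$ and $\lambda(h)=b$, choose one for which $h_t$ is $\preceq_t$-maximal. Suppose that $x_t^{h_t}$ occurs in $L_g$, with $g\ne h$ and $c_g\ne0$. Then $h_t\prec_tg_t$, so $\lambda(g)\ge b$. This contradicts the choice of $h$. Hence $x_t^{h_t}$ has coefficient $c_h\neq0$ in $f$.
\end{proof}

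For $j\in\Sigma$, the form $a\mapsto-a_j$ is $t_j$-dominant. Let $\lambda_j$ be the corresponding weight. Lemma \ref{l:adapt} gives
\begin{equation}\label{e:ord}
\ord_j\Big(\sum_hc_hL_h\Big)=\min\{-\lambda_j(h):c_h\ne0\}.
\end{equation}
Therefore $\U^\Sigma$ has the basis $\{L_h:\lambda_j(h)\le0\text{ for all }j\in\Sigma\}$. Note also that
\begin{equation}\label{e:shift}
\lambda_j(h+\tau\rho)=\lambda_j(h)-\tau\qquad(\tau\in\R).
\end{equation}

\begin{lemma}\label{l:prod}
Let $h,h'\in M$ and let $t$ be a seed. Define $g^0\in M$ by $g^0_t=h_t+h'_t$. Then
\[
L_hL_{h'}\in v^{\Lambda_t(h_t,h'_t)}L_{g^0}+\sum_{g_t\prec_tg^0_t}\kk L_g.
\]
\end{lemma}

\begin{proof}
In $\T_t$, the product is $v^{\Lambda_t(h_t,h'_t)}$ times an element pointed at $g^0_t$. If $g_t$ is $\preceq_t$-maximal among the labels in its expansion in the basis, then $x_t^{g_t}$ occurs in the product. So $g_t\preceq_tg^0_t$. All labels therefore satisfy this inequality, and the coefficient of $L_{g^0}$ is that of $x_t^{g^0_t}$.
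\end{proof}

\begin{definition}
A function $\mu\colon M_\R\to\R$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(a)] In the coordinates of one seed, and hence of every seed, it is linear and integral on each cone of a complete rational fan.
\item[(b)] Whenever $L_g$ occurs in $L_hL_{h'}$ and $\tau,\tau'\in\R$, we have
\[
\mu(g+(\tau+\tau')\rho)\le\mu(h+\tau\rho)+\mu(h'+\tau'\rho).
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:convex}
Weights are admissible, and so are finite maxima of admissible functions. In the coordinates of any seed, an admissible function is convex. It is the maximum of its finitely many linear pieces, which are integral.
\end{lemma}

\begin{proof}
A weight $\lambda(h)=w(h_t)$ satisfies (a). If $L_g$ occurs in $L_hL_{h'}$, then $\lambda(g)\le\lambda(h)+\lambda(h')$ by Lemma \ref{l:prod}. Since $\lambda(h+\tau\rho)=\lambda(h)+\tau w(\rho)$, condition (b) follows. Both conditions pass to finite maxima.

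By Lemma \ref{l:prod}, $L_{g^0}$ occurs in $L_hL_{h'}$. So an admissible function is subadditive on $\Z^I$ in the coordinates of any seed. It is positively homogeneous and continuous, hence convex. A convex piecewise linear function is the maximum of its linear pieces.
\end{proof}

The next proposition is the step that uses the opposite seed.

\begin{proposition}\label{p:mu}
There is an admissible function $\mu\ge0$ whose zero set is the ray $-\R_{\ge0}\rho$, interpreted as $\{0\}$ if $\Sigma=\varnothing$.
\end{proposition}

\begin{proof}
For each $t\in\{s,s^-\}$, choose finitely many $t$-dominant forms generating the rational cone $\{w:w|_{K_t}\le0\}$. Let $\mu_0$ be the maximum of the corresponding weights. It is admissible by Lemma \ref{l:convex}.

The set $\{\mu_0\le0\}$ is a rational polyhedral cone in the coordinates of $s$. A lattice point $g$ of this cone satisfies $g_t\in K_t$ for $t=s,s^-$. Lemma \ref{l:rigid}, with $h=0$, gives $g=0$. Hence the cone is zero, and $\mu_0(h)>0$ for all $h\ne0$.

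Now set
\[
\mu_1(h)=\min_{\tau\ge0}\mu_0(h+\tau\rho).
\]
The minimum is attained, because $\mu_0$ is bounded below by a norm in the coordinates of $s$. Thus $\mu_1\ge0$, and $\mu_1$ vanishes exactly on $-\R_{\ge0}\rho$.

The epigraph of $\mu_1$ is the sum of the epigraph of $\mu_0$ and the ray through $(-\rho,0)$. It is therefore a rational polyhedral cone, and some positive integer multiple $\mu$ of $\mu_1$ satisfies (a).

To check (b), let $L_g$ occur in $L_hL_{h'}$. Choose $\sigma,\sigma'\ge0$ attaining the minima that define $\mu_1(h+\tau\rho)$ and $\mu_1(h'+\tau'\rho)$. Then
\begin{align*}
\mu_1(g+(\tau+\tau')\rho)&\le\mu_0(g+(\tau+\sigma+\tau'+\sigma')\rho)\\
&\le\mu_0(h+(\tau+\sigma)\rho)+\mu_0(h'+(\tau'+\sigma')\rho)\\
&=\mu_1(h+\tau\rho)+\mu_1(h'+\tau'\rho).\qedhere
\end{align*}
\end{proof}

\subsection{Construction of the cone}
\begin{proof}[Proof of Theorem \ref{t:deg}]
With $\mu$ as in Proposition \ref{p:mu}, define
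\[
C=\{(h,d)\in M_\R\times\R:\ \mu(h-d\rho)\le d,\ \ \lambda_j(h)\le0\text{ for all }j\in\Sigma\}.
\]
Let $S=C\cap(M\times\Z)$, and let $C_t$ be the set $C$ in the coordinates of $t$.

(ii) By Lemma \ref{l:convex}, $C_t$ is defined by the nonnegativity of finitely many integral forms
\[
(a,d)\mapsto d-\ell(a-d\rho)\qquad\text{and}\qquad(a,d)\mapsto-\ell'(a).
\]
Here $\ell$ runs over the linear pieces of $\mu$, and $\ell'$ over those of the $\lambda_j$. The forms of the first kind equal $1$ at $\kappa=(\rho,1)$. So do those of the second kind, because \eqref{e:shift} gives $\ell'(\rho)=-1$.

Since $\mu\ge0$, we have $d\ge0$ on $C$. If $(h,0)\in C$, then $h=-\tau\rho$ for some $\tau\ge0$. When $\Sigma=\varnothing$, this says $h=0$. Otherwise $\tau=\lambda_j(h)\le0$ for $j\in\Sigma$, and again $h=0$. Thus $d>0$ on $C_t\setminus\{0\}$. It follows that $C_t$ contains no line and that its slices at fixed $d$ are compact.

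(i) Let $(h,d),(h',d')\in S$, and let $L_g$ occur in $L_hL_{h'}$. Condition (b) for $\mu$, with $\tau=-d$ and $\tau'=-d'$, gives
\[
\mu(g-(d+d')\rho)\le d+d'.
\]
Condition (b) for $\lambda_j$ gives $\lambda_j(g)\le0$. Hence $(g,d+d')\in S$, and $R$ is a subalgebra. By the proof of (ii), its graded pieces $R_d$ are finite-dimensional and $R_0=\kk$.

We have $z\in R$ because $\mu(-\rho)=0$. So the spaces $z^{-d}R_d$ form an increasing filtration, which lies in $\U^\Sigma$ by \eqref{e:ord}. If $L_h\in\U^\Sigma$ and $d\ge\mu(h)$, then
\[
\mu(h-d\rho)\le\mu(h)+\mu(-d\rho)=\mu(h)\le d.
\]
Thus $(h,d)\in S$, and the filtration is exhaustive.

(iii) The slice $d=1$ of $C_t$ is compact. For large $c$, the form $w(a)+cd$ is therefore positive on $C_t\setminus\{0\}$. This shows that each $F^{t,w}_pR$ is finite-dimensional and that $F^{t,w}_0R=\kk$. Since $w$ is strictly dominant, all labels $g\ne g^0$ in Lemma \ref{l:prod} satisfy $w(g_t)<w(h_t)+w(h'_t)$. Hence the filtration is multiplicative, and the symbols multiply as the monomials $x_t^{h_t}z^d$ do.
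\end{proof}

\section{Homological properties and the dualizing complex}

\subsection{Main result}
We now transfer the homological properties of $A(C_t)$ first to $R$ and then to $\U^\Sigma$.

\begin{theorem}\label{t:main}
The algebra $\U^\Sigma$ is a noetherian, Auslander--Gorenstein and Cohen--Macaulay domain with $\GK\U^\Sigma=m$. Its rigid dualizing complex is $(x^\rho\,\U^\Sigma)[m]$.
\end{theorem}

\begin{corollary}
If $\U^\Sigma$ has a connected grading, then it is AS-Gorenstein of dimension $m$, with Nakayama automorphism $f\mapsto x^\rho fx^{-\rho}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:std}(iii) and (i). The units of a connected graded domain are scalars, so the bimodule determines the automorphism.
\end{proof}

\subsection{Quantum toric algebras}
The AS-Gorenstein property in the following proposition is due to Rigal and Zadunaisky \cite{RZ1}. We include a proof because we need the bimodule structure of the dualizing complex.

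\begin{proposition}\label{p:toric}
Let $C$ be a Gorenstein cone with generator $\kappa$ in a lattice $N$ of rank $e$ with an integral skew form $\Lambda$. Grade $A=A(C)$ by an integral form that is positive on $C\setminus\{0\}$. Then $A$ is noetherian, AS-Gorenstein of dimension $e$, Auslander--Gorenstein and Cohen--Macaulay, with $\GK A=e$. Its Nakayama automorphism is $f\mapsto x^\kappa fx^{-\kappa}$.
\end{proposition}

\begin{proof}
By Gordan's lemma, $A$ is generated by finitely many nonconstant monomials $u_1,\dots,u_r$. They are regular and normal. By Theorem \ref{t:std}(i),(ii), $A$ is noetherian and has the balanced dualizing complex $\mathrm R\Gamma_\m(A)^*$. Counting lattice points gives $\GK A=e$.

For a regular normal element $u$, the $u$-torsion functor preserves injectives, by the Artin--Rees property. Its derived functor is the tensor product with $A\to A[u^{-1}]$. Composing these functors shows that $\mathrm R\Gamma_\m(A)$ is represented by the \v Cech complex of bimodules
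\[
A\to\bigoplus_iA[u_i^{-1}]\to\bigoplus_{i<j}A[(u_iu_j)^{-1}]\to\cdots.
\]

Let $A_0=\kk[C\cap N]$ be the commutative semigroup algebra, with monomials $\chi^a$. For an $N$-graded $A_0$-module $V$, define an $A$-bimodule $V^\Lambda$ on the same space by
\[
x^a\cdot y=v^{\Lambda(a,b)}\chi^ay,\qquad y\cdot x^a=v^{\Lambda(b,a)}\chi^ay\qquad(y\in V_b).
\]
The functor $V\mapsto V^\Lambda$ is exact. It commutes with graded duals, because $\Lambda(-a-b,a)=\Lambda(a,b)$. It sends the \v Cech complex of $A_0$ to the complex displayed above.

By the theorems of Hochster, Danilov and Stanley \cite[Theorem 6.3.5]{BH}, the graded dual of the \v Cech complex of $A_0$ has cohomology only in degree $-e$. As an $N$-graded module, this cohomology is the ideal spanned by the interior monomials. By \eqref{e:int}, that ideal is $\chi^\kappa A_0$. Therefore
\[
\mathrm R\Gamma_\m(A)^*\cong(\chi^\kappa A_0)^\Lambda[e]=(x^\kappa A)[e].
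\]
The bimodule $x^\kappa A$ is free of rank one on each side. A dualizing complex has finite injective dimension on each side, so $A$ does too. The remaining assertions follow from Theorem \ref{t:std}(i),(ii).
\end{proof}

\subsection{The Nakayama automorphism}
\begin{proposition}\label{p:R}
The algebra $R$ is noetherian, Auslander--Gorenstein, Cohen--Macaulay and AS-Gorenstein of dimension $m+1$, with $\GK R=m+1$. Its Nakayama automorphism $\nu_R$ satisfies
\begin{equation}\label{e:nu}
\nu_R(x_s^az^d)=v^{2\Lambda_s(\rho,a)}x_s^az^d
\end{equation}
whenever $a\in\N^I$ and $x_s^az^d\in R$.
\end{proposition}

\begin{proof}
Fix a seed $t$ and a strictly $t$-dominant form $w$. By Theorem \ref{t:deg} and Proposition \ref{p:toric}, Theorem \ref{t:std}(v) applies to the filtration $F^{t,w}$. Thus $R$ is noetherian, Auslander--Gorenstein and Cohen--Macaulay, with $\GK R=m+1$. Its rigid dualizing complex is $R^{\nu_{t,w}}[m+1]$, where $\nu_{t,w}$ preserves $F^{t,w}$ and $\gr\nu_{t,w}$ is conjugation by $x_t^\rho z$.

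By Theorem \ref{t:std}(iii), $R$ is AS-Gorenstein for its grading by powers of $z$. Uniqueness of the rigid dualizing complex shows that its dimension is $m+1$ and that $\nu_R$ differs from $\nu_{t,w}$ by an inner automorphism. The units of the connected graded domain $R$ are scalars. So $\nu_R=\nu_{t,w}$ for all $t$ and $w$. In other words, the graded automorphism $\nu_R$ preserves all the filtrations $F^{t,w}$ simultaneously.

Let $h\in M$ have $h_s=a\in\N^I$, so that $L_h=x_s^a$. Write
\[
\nu_R(L_hz^d)=\sum_gc_gL_gz^d,
\]
and suppose that $c_g\ne0$. Since $\nu_R$ preserves $F^{t,w}$, we have $w(g_t-h_t)\le0$ for every seed $t$ and every strictly $t$-dominant $w$. By \eqref{e:farkas}, $g_t\in h_t+K_t$ for every $t$. Lemma \ref{l:rigid} now gives $g=h$.

Hence $L_hz^d$ is an eigenvector of $\nu_R$. Its eigenvalue is that of its symbol in $A(C_s)$ under conjugation by $x_s^\rho z$, which is $v^{2\Lambda_s(\rho,a)}$.
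\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The algebra $\U^\Sigma\subseteq\T_s$ is a domain. It is the quotient of $R$ by the central regular nonunit $z-1$. Proposition \ref{p:R} and Theorem \ref{t:std}(iv) give the first assertion.

Filter $\U^\Sigma$ as in Theorem \ref{t:deg}(i), so that its Rees algebra is $R$ and $\gr\U^\Sigma=R/zR$. By Theorem \ref{t:std}(iv),(iii), the latter algebra is AS-Gorenstein. Its dimension is the grade of $\kk$, which is $m$ by the Cohen--Macaulay property. By Theorem \ref{t:std}(v), the rigid dualizing complex of $\U^\Sigma$ is $(\U^\Sigma)^\nu[m]$, where $\nu$ is obtained from $\nu_R$ by setting $z=1$.

Each $x_s^a$ with $a\in\N^I$ lies in $\U^\Sigma$, so $x_s^az^d\in R$ for large $d$. By \eqref{e:nu}, $\nu$ agrees with conjugation by $x^\rho$ on the span of these monomials. For any $f\in\U^\Sigma$, there is $a\in\N^I$ such that $x_s^af$ lies in this span. Since $\U^\Sigma$ is a domain, the two automorphisms also agree on $f$. Therefore $(\U^\Sigma)^\nu\cong x^\rho\,\U^\Sigma$.
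\end{proof}

\section{Boundary quotients and cluster Poisson algebras}

\subsection{Quotients by frozen variables}
\begin{theorem}\label{t:strata}
For $J\subseteq\Sigma$, the algebra $\U^\Sigma/(x_j:j\in J)$ is Auslander--Gorenstein and Cohen--Macaulay of Gelfand--Kirillov dimension $m-|J|$.
\end{theorem}

\begin{proof}
The ideal $x_j\,\U^\Sigma$ consists of the $f\in\U^\Sigma$ with $\ord_jf\ge1$. By \eqref{e:ord}, the quotient in the statement has as a basis the images of those $L_h\in\U^\Sigma$ with $\lambda_j(h)=0$ for all $j\in J$. It is nonzero, because $h=0$ is among these labels.

Let $i\in\Sigma\setminus J$. Left or right multiplication by $x_i$ sends $L_h$ to a nonzero multiple of $L_{h+e_i}$, and $\lambda_j(h+e_i)=\lambda_j(h)$ for $j\in J$. So $x_i$ is a regular normal element of the quotient. It is not a unit, since the quotient for $J\cup\{i\}$ is nonzero. The theorem follows by induction on $|J|$ from Theorems \ref{t:main} and \ref{t:std}(iv).
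\end{proof}

\subsection{Cluster Poisson algebras}
Let $B$ be the principal part of $\tB_s$, put $N=\tB_s\Z^{I_\uf}$, and write $y^r=x_s^{\tB_sr}$. Define
\[
\X=\U\cap\operatorname{span}\{y^r:r\in\Z^{I_\uf}\}.
\]
This is the degree zero part of $\U$ for the grading by $\Z^I/N$. It is the intersection of the quantum tori generated by the $y$-variables of all seeds, that is, the quantum cluster Poisson algebra of Fock and Goncharov \cite{FG}. Every skew-symmetrizable $B$ with a reddening sequence arises here, by taking principal coefficients.

Let $Q=\ker B\cap\Z^{I_\uf}$. For $r\in Q$, the \emph{Casimir monomial} $y^r$ is a Laurent monomial in the frozen variables. It is central in $\X$, because $\tB_s^T\Lambda_s\tB_s=DB$. For a character $\gamma\colon Q\to\kk^\times$, set
\[
\X_\gamma=\X/(y^r-\gamma(r):r\in Q).
\]

\begin{theorem}\label{t:X}
The algebras $\X$ and $\X_\gamma$ are noetherian, Auslander--Gorenstein and Cohen--Macaulay. Their Gelfand--Kirillov dimensions are $n$ and $\operatorname{rank}B$, respectively.
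\end{theorem}

\begin{proof}
Take $\Sigma=\varnothing$, so that $\kappa=(0,1)$. The exponents of $L_h$ in $\T_s$ lie in $h_s+N$. Hence $\X$ has the basis $\{L_h:h_s\in N\}$.

The algebra $R'=R\cap\X[z]$ is spanned by the $L_hz^d$ with $(h,d)\in S$ and $h_s\in N$, and $R'/(z-1)\cong\X$. A filtration $F^{s,w}$ restricts to $R'$. Its associated graded algebra is $A(C')$, where $C'=C_s\cap(N_\R\times\R)$ and the lattice is $N\times\Z$. This lattice contains $\kappa$, so the restrictions of the forms defining $C_s$ exhibit $C'$ as a Gorenstein cone. Proposition \ref{p:toric} and Theorem \ref{t:std}(v),(iv) prove the assertion for $\X$.

For $r\in Q$, multiplication by $y^r$ sends $L_h$ to a nonzero multiple of $L_{h+\tB_sr}$. The resulting action of $Q$ on the labels is free. Thus $\X$ is a nonzero free module over the central subalgebra $\kk[Q]$. If $r_1,\dots,r_b$ is a basis of $Q$, the elements $y^{r_i}-\gamma(r_i)$ therefore form a central regular sequence with nonzero quotient $\X_\gamma$. Apply Theorem \ref{t:std}(iv) $b$ times, and note that $n-b=\operatorname{rank}B$.
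\end{proof}

\subsection{Examples}
\begin{example}
Let $G$ be a connected, simply connected complex simple group. For every field $\kk$ and every $v\in\kk^\times$, the quantized coordinate ring $R_q[G]_\kk$ is isomorphic to $\U^{I_\fr}$ for a Berenstein--Zelevinsky seed \cite[Theorem D]{OQY}. This seed satisfies our hypotheses \cite[\S 3.4]{OQY}. Theorem \ref{t:main} thus gives the Auslander--Gorenstein and Cohen--Macaulay properties uniformly in $\kk$ and $v$. It identifies the Nakayama automorphism with conjugation by the product of the frozen quantum minors. For $SL_2$, with the usual generators $a,b,c,d$, this is conjugation by $bc$, which is the known automorphism fixing $b,c$ and rescaling $a,d$ by $q^{\mp2}$.
\end{example}

\begin{example}
The cluster algebras of closed surfaces with at least two punctures are not locally acyclic \cite[\S 10]{Mu}, but their quivers have reddening sequences \cite{Mi}. Theorem \ref{t:main} applies to all their quantizations with inverted frozen variables. Likewise, Goncharov and Shen \cite{GS} constructed reddening sequences for moduli spaces of framed $PGL_r$-local systems on admissible decorated surfaces. Theorem \ref{t:X} applies to the quantum cluster Poisson algebras of these spaces, at all nonzero values of the Casimir monomials.
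\end{example}

\end{document}
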